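\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\Tr}[1]{\stackrel{#1}{\Longrightarrow}}
\newcommand{\bb}{\mathrel{\dot\approx}}
\newcommand{\pr}{{\upharpoonright}}
\newcommand{\D}{\mathcal D}
\newcommand{\TT}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\nil}{\mathbf 0}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.}\ }

\title{Globally Governed Sessions and a Universal Observer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kouzapas and Yoshida compare multiparty session processes in front of an observer that obeys a global type. Their main theorem identifies the resulting governed bisimilarity with a reduction-closed congruence, in which a new context may be added after every reduction. We show that its completeness half fails for a three-party protocol, and we restore it by allowing a joint action to be answered in several steps. We then prove that new contexts are unnecessary. One well-typed observer, which depends only on the types and is applied once, separates all non-bisimilar processes using two barbs. Hence bisimilarity, reduction-closed congruence and barbed equivalence coincide, with recursion and delegation, with or without name matching, and without image-finiteness. This holds if sessions are typed by coinductive coherence or by safety, and under every typing discipline if the interface has no delegation. The condition cannot be dropped: with delegation and with coherence computed by structural recursion, barbed equivalence is strictly coarser.
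\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\head{Background}
A multiparty session type \cite{HYC08} constrains both a process and the environment in which it runs. Kouzapas and Yoshida \cite{KY} built a behavioural theory on this fact. A global type, the \emph{witness}, determines which actions an observer can take part in, and their \emph{governed bisimilarity} compares these actions only. Consider their example
\begin{align*}
Q_1&=(\nu t)(s[1][3]!\an{\kw{tt}};t[1][2]!\an{\kw{tt}}\mid t[2][1]?(x)\mid s[2][3]!\an{\kw{tt}}),\\
Q_2&=(\nu t)(s[1][3]!\an{\kw{tt}};t[1][2]!\an{\kw{tt}}\mid t[2][1]?(x);s[2][3]!\an{\kw{tt}}).
\end{align*}
Only $Q_1$ can begin with the output of role 2. Under the witness $1\to3{:}\an{\kw{bool}}.\,2\to3{:}\an{\kw{bool}}.\,\kw{end}$, however, the observer in role 3 listens to role 1 first, and the two processes are equivalent.

The main theorem of \cite[\S5.2]{KY} states that governed bisimilarity equals governed \emph{reduction-closed congruence}. Following \cite{HY95}, this congruence lets the tester inspect the current states and supply a new context at every stage.

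\head{Joint actions}
An observer may offer two roles of a new session at once. It can see that both offers were taken, but it cannot always see whether they joined the \emph{same} session. The labels of \cite{KY} record this information, and as a result the theorem is false as stated (Proposition~\ref{prop:ky}). Our \emph{step bisimilarity} treats such an action as a set of offers, which the other process may consume in several reductions.

\head{A single observer}
A real environment is one finite program, fixed in advance. The corresponding notion is \emph{barbed equivalence} \cite{MS92}, where a context is applied only at the start. Completeness for it is a stronger property, and it is usually proved only for image-finite processes \cite{SW01,HPS21}. Fournet and Gonthier \cite{FG} removed that assumption for the asynchronous $\pi$-calculus.

Multiparty types add an obstacle. A finite observer contains finitely many types. A tester, on the other hand, may create sessions of arbitrary size and type, run them for a while, and delegate their endpoints one at a time. We construct one \emph{universal session} that imitates all of these.

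\head{Contributions and outline}
Sections~\ref{sec:calc} and~\ref{sec:typing} give the calculus and its typing, with the admissible session typings as a parameter, the \emph{discipline}. Section~\ref{sec:step} proves that step bisimilarity equals reduction-closed congruence under every discipline, including that of \cite{KY} (Theorem~\ref{thm:rc}). Section~\ref{sec:univ} proves the main result: bisimilarity is characterised by a single observer, and so equals barbed equivalence (Theorem~\ref{thm:main}). Section~\ref{sec:counter} refutes the theorem of \cite{KY} and shows that the hypothesis of Theorem~\ref{thm:main} cannot be removed. Section~\ref{sec:related} discusses related work. The longer proofs are in the appendices.

\section{Synchronous Multiparty Sessions}\label{sec:calc}

\subsection{Syntax}
We use the calculus of \cite{KY}:
\begin{align*}
P::={}&\overline u[n](x).P\ \big|\ u[p](x).P\ \big|\ c[p]!\an e;P\ \big|\ c[p]?(x);P\ \big|\ c[p]\oplus l;P\ \big|\ c[p]\&\{l_j:P_j\}_{j\in J}\\
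\big|\ &\kw{if}\ e\ \kw{then}\ P\ \kw{else}\ P\ \big|\ (P\mid P)\ \big|\ \nil\ \big|\ (\nu a)P\ \big|\ (\nu s)P\ \big|\ \mu X.P\ \big|\ X.
\end{align*}
The first two prefixes \emph{request} and \emph{accept} a session. Here $u$ is a shared name $a$ or a variable, and $c$ is an endpoint $s[p]$ or a variable. Values are booleans, shared names and endpoints. Expressions are built from values, variables, boolean connectives and \emph{matching} $u=u'$. All results except Proposition~\ref{prop:sharp} also hold for the calculus without matching. We omit trailing $\nil$.

\subsection{Operational semantics}
Structural congruence $\equiv$ comprises $\alpha$-conversion, the monoid laws of parallel composition, the scope laws and unfolding. Reduction is closed under $\equiv$, parallel composition and restriction. It is generated by the evaluation of conditionals and by
\begin{align*}
\overline a[n](x).P_n\mid\textstyle\prod_{p<n}a[p](x).P_p&\to(\nu s)\textstyle\prod_{p\le n}P_p\{s[p]/x\},\\
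s[p][q]!\an e;P\mid s[q][p]?(x);Q&\to P\mid Q\{v/x\}\qquad(e\text{ evaluates to }v),\\
s[p][q]\oplus l_k;P\mid s[q][p]\&\{l_j:P_j\}_{j\in J}&\to P\mid P_k\qquad(k\in J).
\end{align*}
The first rule is an \emph{initiation} and the other two are \emph{communications}.

\section{Typing for Synchronous Multiparty Sessions}\label{sec:typing}

\subsection{Types and disciplines}
Payload types and local types are
\begin{align*}
U&::=\kw{bool}\ \big|\ \an G\ \big|\ T,\\
T&::=[p]!\an U;T\ \big|\ [p]?(U);T\ \big|\ [p]\oplus\{l_j:T_j\}\ \big|\ [p]\&\{l_j:T_j\}\ \big|\ \mu\kw t.T\ \big|\ \kw t\ \big|\ \kw{end}.
\end{align*}
Recursion is guarded, payloads are closed, and a type is identified with the regular tree it unfolds to. The \emph{sort} $\an G$ types shared names. All we use of the global type $G$ is the tuple $(G\pr1,\dots,G\pr n)$ of its projections. A role \emph{occurs} in $T$ if a prefix of $T$, outside payloads, is addressed to it.

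In a \emph{tuple} $(T_1,\dots,T_n)$, only roles $q\le n$ with $q\ne p$ occur in $T_p$. The types $T_p$ and $T_q$ \emph{meet} if $T_p$ starts with an output or selection to $q$, and $T_q$ starts with an input or branching from $p$. They \emph{agree} if these prefixes are an output and an input with the same payload, or a selection and a branching that offers all its labels. The tuple can then \emph{reduce} by advancing both types, along a common label in the second case. A \emph{reduct} is the result of zero or more reductions.

\begin{defi}[Discipline]
A \emph{discipline} $\D$ is a set of tuples such that $\D$ is closed under reduction, types that meet in a tuple of $\D$ agree, and $\D$ contains all pairs of dual two-party types. A sort $\an G$ is admitted if the projections of $G$ form a tuple of $\D$.
\end{defi}

The largest discipline, $\D_{\rm safe}$, corresponds to the safety condition of \cite{SY19}. The classical condition is coherence, which uses the two-party type $T\pr q$ describing what $T$ does with $q$. We define this partial function coinductively:
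\begin{itemize}
\item if $q$ does not occur in $T$, then $T\pr q=\kw{end}$;
\item if $T$ starts with a prefix addressed to $q$, then $T\pr q$ has that prefix, followed by the projections of the continuations;
\item otherwise all continuations of $T$ must project to $T\pr q$.
\end{itemize}
A tuple is \emph{coherent} if $T_p\pr q$ and $T_q\pr p$ are defined and dual for all $p\ne q$. A prefix addressed to one role leaves the projections on other roles unchanged. So the coherent tuples form a discipline $\D_{\rm co}$.

In \cite[\S3.1]{KY}, $T\pr q$ is computed by structural recursion, with $\kw t\pr q=\kw t$. This admits fewer tuples. Call $T$ \emph{balanced} if, for each $q$, no infinite path of prefixes avoiding $q$ consists of subtrees in which $q$ occurs. Structural projection admits only balanced types. Indeed, such a path would eventually loop through a binder $\mu\kw t$ whose body has a path to $\kw t$ avoiding $q$. That body projects to $\kw t$, so it contains neither $q$ nor another free variable, a contradiction.

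\subsection{Typing system}
Fix a discipline $\D$. In a judgement $\Gamma\vdash P\triangleright\Delta$, the environment $\Gamma$ types shared names, boolean variables and process variables, and $\Delta$ gives local types to endpoints. The rules are the usual ones \cite[\S3.2]{KY}.
\begin{itemize}
\item A request or accept on $u:\an G$ in role $p$ binds a variable of type $G\pr p$. A request takes the largest role of $G$, and an accept takes any other.
\item A prefix on $c$ must match the first prefix of $\Delta(c)$, and it advances that type. A selection picks one of the labels, and a branching offers exactly those of the type. A sent endpoint leaves $\Delta$ and a received endpoint joins it.
\item Parallel composition splits $\Delta$ disjointly. The arms of a conditional have the same typing, $X$ has the typing of its binder, and $\nil$ has the empty typing.
\item $(\nu s)$ binds endpoints $s[1],\dots,s[n]$ typed by a tuple of $\D$.
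\end{itemize}
Binders carry their types. We also let a process discard endpoints, by weakening $\Delta$. This is only an abbreviation: the inert process $\mu X.X$ has every typing, and can be put in parallel to own them.

We write $u!\an{\tilde v}.P$ and $u?(\tilde x).P$ for opening a two-party session on $u$ and passing the values $\tilde v$ over it (a dummy boolean if $\tilde v$ is empty). The \emph{signals} $\overline u.P$ and $u.P$ open such a session and discard it. They use a fixed sort $S$.

\subsection{Type soundness}
A typing $\Sigma$ is \emph{complete} if it gives a tuple of $\D$ to each of its sessions. The projection of a witness is an example.

\begin{prop}[Subject reduction]
If $\Gamma\vdash P\triangleright\Sigma$ with $\Sigma$ complete and $P\to P'$, then $\Gamma\vdash P'\triangleright\Sigma'$ for a reduct $\Sigma'$ of $\Sigma$.
\end{prop}
\begin{proof}
This is the standard induction \cite{KY,SY19}, which uses the discipline twice. An initiation creates the tuple of an admitted sort, which is in $\D$. In a communication the two types meet, so they agree, and the reduct is again in $\D$.
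\end{proof}

\section{Governed Step Semantics}\label{sec:step}

\subsection{Configurations and labelled transitions}
The observer refers to names and endpoints through variables, called \emph{handles}.

\begin{defi}[Configuration]
An \emph{interface} $I$ gives sorts to finitely many name handles and local types to finitely many endpoint handles. A \emph{configuration} over $I$ is $A=(\nu\tilde n)(P,\rho)$, where:
\begin{itemize}
\item $\Gamma\vdash P\triangleright\Delta$, the process $P$ has no free variables, and $\tilde n$ binds all names;
\item $\rho$ maps each name handle to a name of $\Gamma$ of the same sort;
\item $\rho$ maps the endpoint handles injectively to endpoints outside $\Delta$, and $\Delta$ together with the entries $\rho(h):I(h)$ is complete.
\end{itemize}
Configurations are taken up to $\equiv$, with restrictions moving freely between $P$ and $\tilde n$.
\end{defi}

If $\Gamma\vdash P\triangleright\Delta$ and $\Sigma\supseteq\Delta$ is complete, then $\sem P_\Sigma$ is the configuration with one handle for each name of $\Gamma$ and each endpoint of $\Sigma\setminus\Delta$. When $\Sigma$ is the projection of a witness, the observer thus holds the remaining roles at the types which the witness prescribes.

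\begin{defi}[Moves]
An \emph{offer} is one of
\[h!v,\qquad h?v,\qquad h\oplus l,\qquad h\&l,\qquad x[p](h).\]
The first four must match the first prefix of $I(h)$, which also determines the addressee. In $h!v$, the value $v$ is a boolean or a handle of the payload type. In $h?v$, it is the boolean received, or a fresh handle for the name or endpoint received. The last offer joins a session on $x$ in role $p$, with $h$ fresh. A \emph{move} $\ell$ is one of the following.
\begin{enumerate}
\item A \emph{step} $\lambda$: a finite set of offers, no two of which share an endpoint handle or a fresh handle.
\item A \emph{creation} $\nu(x:\an G)$ or $\nu(h_1:T_1,\dots,h_n:T_n)$, where the tuple is in $\D$.
\item If the calculus has matching, a \emph{test} $x=y$ or $x\ne y$ on name handles of the same sort.
\end{enumerate}
\end{defi}

\begin{defi}[Transitions]
We write $A\tr\lambda A'$ if $P$, in parallel with the prefixes of $\lambda$ instantiated by $\rho$, has one reduction that consumes all these prefixes with the stated outcomes. In $A'$, the process is what remains of $P$, the fresh handles denote the values obtained, sent endpoint handles are removed, and types are advanced. A creation adds handles for a fresh name, or for all endpoints of a fresh session. A test is possible if it is true under $\rho$, and changes nothing.

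The empty step is reduction, written $\to$, with reflexive and transitive closure $\Rightarrow$. We write $A\Tr\lambda A'$ if
\[A\tr{\lambda_1}\cdots\tr{\lambda_k}A'\quad\text{with}\quad\lambda=\lambda_1\uplus\dots\uplus\lambda_k,\]
where $k\ge0$ and parts may be empty. For other moves, $\Tr\ell$ is $\Rightarrow\tr\ell\Rightarrow$.
\end{defi}

The interface after a move depends only on $I$ and the move.

\subsection{Behavioural theory}
All relations below relate configurations over the same interface.

\begin{defi}[Step bisimilarity]
\emph{Step bisimilarity} $\approx$ is the largest symmetric relation such that $A\approx B$ and $A\tr\ell A'$ imply $B\Tr\ell B'$ for some $B'$ with $A'\approx B'$.
\end{defi}

An answer is a sequence of moves, each of which can be answered in turn. Hence $\approx$ is an equivalence.

\begin{exa}
For $Q_1$ and $Q_2$ of \S\ref{sec:intro}, the handle $h$ for $s[3]$ has type $[1]?(\kw{bool});[2]?(\kw{bool});\kw{end}$. Both processes serve $h?\kw{tt}$ twice and serve nothing else, so they are bisimilar. If the witness orders the two messages the other way, only $Q_1$ serves the first offer.
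\end{exa}

An \emph{observer} for $I$ is a process $O$ without free names, typed by the name handles of $I$ and some of its endpoint handles. The configuration $A[O]$ has process $P\mid O\rho$ and lacks the endpoint handles given to $O$. We write $A\setminus Y$ for forgetting a set $Y$ of name handles, and $A^+$ for creating some fresh name handles.

\begin{defi}[Contextual equivalences]
$A$ has the \emph{barb} $x$ if its process has an unguarded request on $\rho(x)$. We write $A\Downarrow x$ if some reduct of $A$ has that barb. A \emph{barbed bisimulation} is a symmetric relation that preserves each $\Downarrow x$ and answers $\to$ by $\Rightarrow$. The largest one is $\bb$.
\begin{enumerate}
\item \emph{Reduction-closed congruence} $\cong$ is the largest barbed bisimulation preserved by all operations $A\mapsto A^+[O]$.
\item \emph{Barbed equivalence} $A\simeq B$ holds if $A^+[O]\bb B^+[O]$ for all these operations.
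\end{enumerate}
\end{defi}

Clearly ${\cong}\subseteq{\simeq}$. Barbs and reductions are the ordinary ones, and the witness acts only through the typing of $O$.

\begin{lem}[Compositionality]\label{lem:comp}
The relation $\approx$ is preserved by creations, by duplicating or forgetting name handles, and by composition with observers.
\end{lem}
\begin{proof}
See Appendix~\ref{app:comp}.
\end{proof}

\begin{thm}[Soundness and completeness]\label{thm:rc}
Under every discipline, ${\approx}={\cong}$.
\end{thm}
\begin{proof}
Suppose that $A\approx B$ and $A$ has the barb $x$, whose sort has $n$ roles. Then $A$ has the step $\{x[p](h_p):p<n\}$. Any answer needs a request on $x$ from the process of $B$, so $B\Downarrow x$. Thus $\approx$ is a barbed bisimulation, and Lemma~\ref{lem:comp} gives ${\approx}\subseteq{\cong}$. The converse is in Appendix~\ref{app:rc}.
\end{proof}

Bisimilarity is also preserved by arbitrary contexts. As in \cite{KY}, the witness may then be some reductions behind the process. A context must not bind a session of the witness, since it could then give that session a different protocol.

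\begin{prop}[Congruence]\label{prop:ctx}
Let $\Gamma\vdash P\triangleright\Delta$ and $\Gamma\vdash Q\triangleright\Delta$, and let $\Sigma$ be a complete typing whose sessions include those of $\Delta$. Suppose that $\sem P_{\Sigma'}\approx\sem Q_{\Sigma'}$ for every reduct $\Sigma'\supseteq\Delta$ of $\Sigma$. Let $C$ be a context, with holes under any operators, that binds no session of $\Sigma$ and is typed by a part of $\Sigma$ when its holes are typed by $\Gamma,\Delta$. Then $\sem{C[P]}_\Sigma\approx\sem{C[Q]}_\Sigma$.
\end{prop}
\begin{proof}
See Appendix~\ref{app:ctx}.
\end{proof}

\section{The Universal Observer}\label{sec:univ}

A set of types is \emph{closed} if it contains the continuations and payloads of its local types and the projections of its sorts. The types of an interface $I$ generate a finite closed set $\TT$. We call $I$ \emph{delegation-free} if no payload in $\TT$ is a local type. Processes over such an interface may still delegate internally.

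\begin{thm}[Universal observer]\label{thm:main}
Suppose that $\D=\D_{\rm co}$, or that $\D=\D_{\rm safe}$, or that $I$ is delegation-free. Then there is an observer $\kw{Obs}_I$, using two additional name handles $\alpha$ and $\delta$, such that the following are equivalent for all configurations $A,B$ over $I$:
\begin{enumerate}
\item $A\approx B$;
\item $A\cong B$;
\item $A\simeq B$;
\item $A^+[\kw{Obs}_I]\bb B^+[\kw{Obs}_I]$ when only the barbs $\alpha$ and $\delta$ are observed.
\end{enumerate}
\end{thm}

The proof rests on two lemmas. For a finite closed set $F$, let $m(F)$ be the maximum of 2 and the roles in $F$. Over an interface with types in $F$, an \emph{$F$-move} is a test, a step with at most $m(F)$ offers, or a creation of at most $m(F)$ handles with types in $F$. Let $\approx_F$ be step bisimilarity restricted to $F$-moves. Up to the choice of handles, there are finitely many $F$-moves.

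\begin{lem}[Finitely many types suffice]\label{lem:fin}
Under the hypothesis of Theorem~\ref{thm:main}, there is a finite closed $F\supseteq\TT$ such that $A\approx_FB$ implies $A\approx B$ for all $A,B$ over $I$.
\end{lem}
\begin{proof}
Every session that the observer creates is replaced by copies of one universal session. See Appendix~\ref{app:fin}.
\end{proof}

\begin{lem}[One observer suffices]\label{lem:obs}
Under every discipline, for every finite closed $F\supseteq\TT$ there is an observer for which condition \textup{(4)} implies $A\approx_FB$.
\end{lem}
\begin{proof}
The observer plays an arbitrary sequence of $F$-moves. At any time it may quit and display its history through $\alpha$ and $\delta$. This forces barbed bisimilar states to have the same history. See Appendix~\ref{app:obs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $F$ from Lemma~\ref{lem:fin} and $\kw{Obs}_I$ from Lemma~\ref{lem:obs}. Theorem~\ref{thm:rc} gives (1)$\Rightarrow$(2), the definitions give (2)$\Rightarrow$(3)$\Rightarrow$(4), and the two lemmas give (4)$\Rightarrow$(1).
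\end{proof}

With Proposition~\ref{prop:ctx}, the theorem also identifies barbed \emph{congruence} under the same hypothesis. The processes $C[P]$ and $C[Q]$ are barbed bisimilar for all such contexts typed by reducts of $\Sigma$ exactly when $\sem P_{\Sigma'}\approx\sem Q_{\Sigma'}$ for all reducts $\Sigma'\supseteq\Delta$.

\section{Two Counterexamples}\label{sec:counter}

\subsection{Joint actions must be divisible}

\begin{prop}\label{prop:ky}
There are processes, without free sessions, delegation or matching, that are related by the governed reduction-closed congruence of \cite{KY} but not by its governed bisimilarity.
\end{prop}
\begin{proof}
Let $a:\an G$, where $G=1\to2{:}\an{\kw{bool}}.\,1\to3{:}\an{\kw{bool}}.\,\kw{end}$. Write $a_p.R$ for joining a session on $a$ in role $p$, discarding the endpoint, and continuing as $R$. Put
\[Q=\mu X.a_1.X\ \mid\ \mu Y.a_3.(Y\mid a_2.\overline b),\qquad P=Q\mid a_1.\overline b.\]

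In \cite{KY}, the label $a[\{1\}](s)$ means that the process takes role 1 of a new session and leaves the other roles to the observer. It must be answered by the same label, up to $\tau$-transitions. The process $P$ has this transition to $Q\mid\overline b$. The process $Q$ has no $\tau$-transition and no action on $b$, and its only transition with this label leads back to $Q$. So $P$ and $Q$ are not bisimilar in that sense, under any witness.

Call a restricted session of type $G$ \emph{dead} if role 1 was discarded at its initiation. Its other endpoints wait for role 1, so they never communicate. Relate $M$ to $N$ if, up to $\equiv$, $N$ arises from $M$ by replacing some occurrences of $P$ by $Q$ and moving some endpoints $s[3]$ of dead sessions to dead sessions of their own. This relation is closed under all contexts. It preserves typings and barbs, including the session barbs of \cite{KY}. The two threads of $Q$ restore themselves when they fire, so an occurrence of $P$ persists until its $a_1.\overline b$ fires.

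All reductions are therefore matched one for one, except an initiation in $M$ between such an $a_1.\overline b$ and threads $M_2,M_3$ in roles 2 and 3. The process $N$ answers with two initiations, using the adjacent copy of $Q$. The first joins $a_1$, $M_2$ and $a_3$, which releases $a_2.\overline b$. The second joins $a_1$, this $a_2.\overline b$ and $M_3$. Both sides now contain $\overline b$ and the continuations of $M_2$ and $M_3$. The new endpoints lie in one dead session on the left and in two on the right, so the results are related. The symmetric closure of the relation is thus a reduction-closed congruence containing $(P,Q)$.
\end{proof}

The gap in \cite{KY} is in the definability lemma. Its tester offers the missing roles in parallel, and nothing forces them into one session.

\subsection{Balanced disciplines have no universal observer}
Let
\[T_1=\mu\kw t.[3]!\an S;\kw t,\qquad T_2=[3]!\an S;\kw{end},\qquad T_3=[1]?(S);[2]?(S);\mu\kw t.[1]?(S);\kw t,\]
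and let $T_3^k$ be $T_3$ preceded by $k$ prefixes $[1]?(S)$. Each tuple $(T_1,T_2,T_3^k)$ is coherent, also under structural projection.

\begin{prop}\label{prop:sharp}
Let $\D\subseteq\D_{\rm co}$ contain these tuples and use only balanced types, as does the structural discipline of \cite{KY}. In the calculus with matching, $\simeq$ is strictly coarser than $\cong$.
\end{prop}
\begin{proof}
For $x:T_1$, $y:T_2$ and $z:T_3$, let
\begin{align*}
H_0=(\nu a\,a'c\,d)\big(&\overline c\mid c.\overline d\mid x[3]!\an a;\overline d\mid y[3]!\an{a'};\overline d\\
&\mid d.z[1]?(v);z[2]?(v');\kw{if}\ v=a\ \kw{and}\ v'=a'\ \kw{then}\ c.\overline b\ \kw{else}\ \nil\big).
\end{align*}
Let $H_1$ have one more $\overline d$ under the restriction. Say that $x,y,z$ are \emph{joined} if they stand for $t[1],t[2],t[3]$ in one session $t$. In that case $H_1\Downarrow b$. But $H_0\not\Downarrow b$, because $x$ and $y$ wait for $z$, so $d$ can be signalled only by spending $\overline c$.

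If $x,y,z$ are not joined, then $H_0$ and $H_1$ are barbed bisimilar in parallel with any process. By coherence, $y$ cannot serve the first input of $z$ and $x$ cannot serve the second, so at least one input must come from outside. Call a reduction \emph{unlocking} if it is the initiation between $\overline c$ and $c.\overline d$, or an output of $x$ or $y$ to the outside. These are available on both sides. Before one of them happens, $H_1$ has two kinds of extra reduction.
\begin{itemize}
\item The initiation on $d$, and a communication from $x$ to $z$. These commute with all other reductions and change no barb. The process $H_0$ waits, and makes up for them once it is unlocked. The two sides then differ only in surplus copies of $\overline d$.
\item An input from outside. The name received is neither $a$ nor $a'$, since these have not been sent outside. The test is then bound to fail, and $\overline c$ no longer matters. So $H_0$ spends $\overline c$, catches up, and takes the same input.
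\end{itemize}

For $k\in\mathbb N\cup\{\infty\}$, let $P_k$ behave as follows on a two-party session with the observer. It receives $x$ and $y$. Each time the observer selects $\kw{more}$, it sends a fresh name on $x$. When the observer selects $\kw{done}$, it receives $z$. It then runs $H_1$ if there were at least $k$ rounds, and $H_0$ otherwise. Let $Q$ choose a finite $k$ by repeated binary choices and become $P_k$. Let $P$ choose between $Q$ and $P_\infty$. Choices and counters are programmed as in Appendix~\ref{app:obs}; the reductions of a counter are private and deterministic.

Every reduct of $Q$ can reach some $P_k$ with $k$ finite. Against $P_k$, create the session $(T_1,T_2,T_3^k)$, send its first two endpoints, play $k$ rounds, and send the third. The result can reach the barb $b$, whereas $P_\infty$ cannot after the same moves. Thus $Q$ cannot answer $P\Rightarrow P_\infty$, and $P\not\cong Q$ by Theorem~\ref{thm:rc}.

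Now fix an observer $O$. All sessions in a run with $O$ start from finitely many tuples. Let $k$ exceed the number of subtrees of every type in them. Suppose that $x,y,z$ are joined after $j$ rounds. The endpoint $y=t[2]$ was idle during those rounds. So the type of $t[3]$ followed a path of length at least $j$ that avoids role 2 and ends in $T_3$, in which role 2 occurs. By balance no subtree repeats on this path, and hence $j<k$.

Therefore, with $O$ or any reduct of it, $P_k$ runs $H_1$ only when $x,y,z$ are not joined, and is barbed bisimilar to $P_\infty$. The process $Q$ answers the choice of $P_\infty$ by choosing $k$, and all other reductions are copied. Hence $P\simeq Q$.
\end{proof}

\section{Related and Future Work}\label{sec:related}

\head{Behavioural theories of sessions}
The calculus and the idea of governing the observer by a global type are due to Kouzapas and Yoshida \cite{KY}. Kouzapas, P\'erez and Yoshida \cite{KPY} characterise a reduction-closed congruence for binary higher-order sessions. McDermott and Yoshida \cite{MY26} give a denotational account of a typed bisimilarity for asynchronous multiparty sessions without delegation. We know of no earlier characterisation of barbed equivalence for multiparty sessions. Making the session typings a parameter follows Scalas and Yoshida \cite{SY19}, and our coinductive projection is modelled on that of \cite{GJPSY} for global types.

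\head{Barbed equivalence and universal contexts}
Fournet and Gonthier \cite{FG} proved that barbed and reduction-closed congruence coincide in the asynchronous $\pi$-calculus. Lemma~\ref{lem:obs} uses two of their ideas: displaying integers through two barbs, and using an interpreter as the context. The family $L_n$ in its proof is the Rieger--Nishimura ladder. The universal session of Lemma~\ref{lem:fin} and the dependence on the discipline in Proposition~\ref{prop:sharp} are specific to multiparty types.

\head{Semantics defined with environments}
Handles follow the frames of Abadi and Fournet \cite{AF01} and the treatment of calculi without matching by Boreale and Sangiorgi \cite{BS98}. The completeness proof of Theorem~\ref{thm:rc} uses the tester method of \cite{Hen07}, as does \cite{KY}.

\head{Future work}
Our results concern synchronous communication, and we have not treated queues. We also leave open a labelled characterisation of barbed equivalence for balanced disciplines with delegation.

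\appendix

\section{Proofs for Step Bisimilarity}

\subsection{Proof for Lemma~\ref{lem:comp}}\label{app:comp}
Renaming handles, and duplicating or forgetting name handles, preserve $\approx$ and $\approx_F$. Indeed, every move of the new configuration translates to a move of the old one.

Call a move \emph{neutral} for $A$ if it is a creation, or a communication between two offers that $A$ can perform as one step. It does not touch the process, and it has a unique result $A\ell$.

\begin{lem}\label{lem:neutral}
If $A\approx B$ and $\ell$ is neutral for both, then $A\ell\approx B\ell$. The same holds for $\approx_F$ and $F$-moves.
\end{lem}
\begin{proof}
The move commutes with reductions. It cannot be split, because each of two communicating handles is the only possible partner of the other. So the answer of $B$ gives $B\ell\Rightarrow B'\approx A\ell$, and symmetrically $A\ell\Rightarrow A'\approx B\ell$. Adding $(A\ell,B\ell)$ and its converse to $\approx$ therefore gives a bisimulation.
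\end{proof}

This covers creations. For observers, we show that the pairs
\[(A[O]\setminus Y,\ B[O]\setminus Y)\qquad\text{with }A\approx B\]
form a bisimulation. Creations are copied by Lemma~\ref{lem:neutral}. Reductions do not change $\rho$, so $A$ and $B$ pass the same tests. In particular, the boolean expressions of $O$ have the same values on both sides.

Consider a step $\lambda$ on the left. Write $O\equiv(\nu\tilde m)(O_0\mid O_1\mid\dots\mid O_k)$, where $O_1,\dots,O_k$ are the threads of $O$ that take part in the reduction. By Lemma~\ref{lem:neutral} we may create $\tilde m$ as handles on both sides, adding the new name handles to $Y$. So assume that $\tilde m$ is empty. If the reduction evaluates a conditional of $O$, the right side does the same.

Otherwise each $O_i$ with $i\ge1$ starts with a prefix on a handle. This prefix and its outcome form an offer $o_i$. By the typing of $O$, the set $\lambda'=\lambda\uplus\{o_1,\dots,o_k\}$ is a step. We have $A\tr{\lambda'}A'$, and the left side becomes $A'[O']\setminus Y'$. Here $O'$ consists of $O_0$ and the continuations of the $O_i$, and $Y'$ adds the name handles they received. Take $B\Tr{\lambda'}B'$ with $A'\approx B'$, and let $O_i$ perform $o_i$ in whichever part of this answer it occurs. This gives $B[O]\setminus Y\Tr\lambda B'[O']\setminus Y'$. \qed

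\subsection{Completeness in Theorem~\ref{thm:rc}}\label{app:rc}
For a step $\lambda=\{o_1,\dots,o_k\}$ and a continuation $K$, put
\[\kw{Test}_\lambda[K]=(\nu d_1\dots d_k)\Big(\prod_i\hat o_i.d_i!\an{\tilde r_i}\ \Big|\ d_1?(\tilde r_1).\cdots.d_k?(\tilde r_k).K\Big).\]
Here $\hat o_i$ performs the prefix of $o_i$, and stops if it receives a boolean or label other than the stated one. The list $\tilde r_i$ contains the endpoint it used or opened and the handle it received, if any. For a creation, $\kw{Test}_\ell[K]$ is $K$ under a restriction. For a test, it is a conditional with arms $K$ and $\nil$.

Each prefix fires at most once, and $K$ is released only when all have fired with the stated outcomes. So, up to forgetting the new name handles:
\begin{itemize}
\item[(T1)] if $A\tr\ell A'$, then $A[\kw{Test}_\ell[K]]\Rightarrow A'[K]$;
\item[(T2)] when a run of $B[\kw{Test}_\ell[K]]$ releases $K$, its state is $B'[K]$ for some $B'$ with $B\Tr\ell B'$.
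\end{itemize}

Let $\tilde x$ list all handles of $A$ and $B$. Relate $A$ to $B$ if
\[A^+[c!\an{\tilde x}]\setminus Y\ \cong\ B^+[c!\an{\tilde x}]\setminus Y\]
for some extension that includes $c$ and some set $Y$ of name handles in $\tilde x$. This relation contains $\cong$. We show that it is a bisimulation.

Let $A\tr\ell A'$, and let $\tilde x'$ list the handles of $A'$. Add fresh names $c',f$ and the observer
\[\overline f\ \mid\ c?(\tilde x).\kw{Test}_\ell[f.c'!\an{\tilde x'}].\]
By (T1), the left side reduces to $A'^+[c'!\an{\tilde x'}]\setminus Y'$, where $Y'$ adds the name handles introduced by $\ell$. This state cannot reach the barb $f$. The right side must reduce to a congruent state, in which $\overline f$ has therefore been consumed. Only the continuation of the tester can consume it. By (T2), that state is $B'^+[c'!\an{\tilde x'}]\setminus Y'$ with $B\Tr\ell B'$. So $A'$ and $B'$ are related. \qed

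\subsection{Proof for Proposition~\ref{prop:ctx}}\label{app:ctx}
Suppose that a configuration contains an unguarded copy of $P$, and types the sessions of $\Sigma$ by a reduct $\Sigma'$. Replacing this copy by $Q$ gives a bisimilar configuration. Indeed, the two configurations arise from $\sem P_{\Sigma'}$ and $\sem Q_{\Sigma'}$ by the same operations of Lemma~\ref{lem:comp}. We call this fact \emph{replacement}.

If $\Delta\ne\emptyset$, then $C[P]$ and $C[Q]$ move identically until a hole becomes unguarded. By linearity it is then the only hole, and replacement applies.

If $\Delta=\emptyset$, repeat the argument of Appendix~\ref{app:comp} for the pairs $(A[O[P]]\setminus Y,\ B[O[Q]]\setminus Y)$, where $A\approx B$ and $O$ is an observer with holes. A step involves finitely many unguarded holes. Before answering it, move each of these out of $O$ and into $A$ and $B$. This is allowed because $A[P]\approx B[P]\approx B[Q]$, by Lemma~\ref{lem:comp} and replacement. The remaining holes take no part in the step. \qed

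\section{Proofs for the Universal Observer}

\subsection{Proof for Lemma~\ref{lem:fin}}\label{app:fin}
Let $N=m(\TT)$ and $M=N+1$. We simulate arbitrary plays from $I$ by $F$-moves.

\head{Private and exposed endpoints}
In a play, call a name \emph{private} if a creation introduced it with a sort outside $\TT$. Call a session private if it comes from a creation or from an initiation on a private name. Its endpoints are private until they are \emph{exposed}. We expose an endpoint just before it is sent in a communication whose two parties are not both private.

By induction on the play, private names and endpoints are held only through handles, while all other handles and all exposed endpoints have types in $\TT$. For the induction step, take a communication that involves an offer and is not between two private endpoints. One of its parties is a non-private handle or an exposed endpoint, so its payload type is in $\TT$. The private data, and the set of exposed endpoints, depend only on the moves played.

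\head{Representation}
Below we construct a tuple $V\in\D$ with roles $1,\dots,M$ and some control roles. Let $F$ be the closure of $\TT$ and the types of $V$.

The \emph{representative} $A^\circ$ of a configuration $A$ reached in a play omits the private names. It replaces each private session $t$ by copies of $V$: one copy $t^\circ$, and one copy $t^p$ for each role $p>N$ of $t$. Put
\[\varphi(t[p])=t^\circ[p]\quad(p\le N),\qquad\varphi(t[p])=t^p[M]\quad(p>N).\]
Each exposed endpoint $e$ is replaced everywhere by $\varphi(e)$, at the same type, and we call $\varphi(e)$ \emph{released}. The unreleased endpoints of the copies are handles of $A^\circ$.

Exposed endpoints address only roles up to $N$. Hence two of them communicate in $A$ exactly when their images do in $A^\circ$. Suppose that an exposed $t[q]$ addresses a private $t[p]$, and let $\varphi(t[q])=t'[q']$. Then $p\le N$ and $t'[p]$ is unreleased. We call $t'[p]$ the \emph{proxy} of $t[p]$ for $t[q]$.

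We require that the observer can do two things, by neutral moves that depend only on the play:
\begin{itemize}
\item[(a)] when $t[p]$ is exposed, give $\varphi(t[p])$ the current type of $t[p]$;
\item[(b)] when a step uses an offer on a private endpoint towards an exposed one, make the same offer available on the proxy.
\end{itemize}

\head{The bisimulation}
Granting (a) and (b), consider the pairs $(A,B)$ reached by the same moves and satisfying $A^\circ\approx_FB^\circ$. They include the initial pair, for which $A^\circ=A$ and $B^\circ=B$. A move of $A$ is of one of three kinds.
\begin{enumerate}
\item It creates a session or a private name, is a test or initiation on private names, or is a communication between two private endpoints. Then $B$ has the same move, and neither process takes part. On the representatives, the move at most creates copies of $V$, renames a handle or duplicates a name handle. These operations preserve $\approx_F$.
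\item It is the empty step, or a creation, test or initiation on names with sorts in $\TT$. Then it is an $F$-move of $A^\circ$, and $B$ copies the answer of $B^\circ$.
\item It is any other communication $\lambda$. If the payload is private, expose it by (a). If an offer is on a private endpoint, transfer it to the proxy by (b). These preparations preserve $\approx_F$ by Lemma~\ref{lem:neutral}. They yield an $F$-step $\lambda^\circ$ of $A^\circ$, which $B^\circ$ answers. Under the representation, each offer of $\lambda^\circ$ has the same partner as the corresponding offer of $\lambda$. So the answer translates back, part by part, to $B\Tr\lambda B'$.
\end{enumerate}
Hence these pairs form a step bisimulation. If $I$ is delegation-free, nothing is ever exposed, no copies are needed, and $F=\TT$. It remains to construct $V$ in the other two cases.

\head{The universal session for $\D_{\rm co}$}
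Let $\Theta$ consist of $\kw{end}$, the defined projections $T\pr q$ with $T\in\TT$, and their duals. This set is finite and closed under continuations. Let $\theta_0=\oplus\{l_\theta:\theta\}_{\theta\in\Theta}$, with dual $\overline{\theta_0}$.

For $p\le M$, let $\beta$ range over maps from $\{1,\dots,M\}\setminus\{p\}$ to $\Theta\cup\{\theta_0,\overline{\theta_0}\}$. Say that $T$ \emph{fits} $\beta$ if $T\pr q=\beta(q)$ on this domain and no other role occurs in $T$. Some type $W_\beta$ always fits $\beta$: it visits the roles cyclically and performs the next prefix of each unfinished $\beta(q)$. Define
\[V_p(\beta)=[M+p]\oplus\big\{\kw{go}_q:V_p^q(\beta),\ \ \kw{stop}_T:T_\beta\big\},\]
where $q$ ranges over the domain of $\beta$ and $T$ over the local types of $\TT$.
\begin{itemize}
\item $V_p^q(\beta)$ performs the first prefix of $\beta(q)$ towards $q$, and continues as $V_p(\beta')$, where $\beta'$ advances $\beta(q)$. If $\beta(q)=\kw{end}$, it is $V_p(\beta)$.
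\item $T_\beta$ is $T$ if $T$ fits $\beta$, and $W_\beta$ otherwise.
\end{itemize}
These finitely many equations define regular types. By coinduction,
\[V_p(\beta)\pr q=\beta(q),\qquad V_p(\beta)\pr(M+p)=\mu\kw t.\oplus\{\kw{go}_q:\kw t,\ \kw{stop}_T:\kw{end}\}.\]
In $V$, role $M+p$ has the dual of the last type, addressed to $p$. Role $p$ has type $V_p(\beta)$, with $\beta(q)=\theta_0$ for $q>p$ and $\beta(q)=\overline{\theta_0}$ for $q<p$. This tuple is coherent.

For (b), let $t'[p]$ be the proxy of $t[p]$ for $t[q]$, in state $\beta$. The sessions $t$ and $t'$ are coherent, and $t[q]$ and $t'[q']$ have the same type. So $\beta(q')$ is the projection on $q$ of the type of $t[p]$. After $\kw{go}_{q'}$, the proxy therefore has the required prefix.

For (a), let $t[p]$ have type $T$, and let $\varphi(t[p])=t'[p']$ be in state $\beta$. For each released $t'[q]$, the same argument gives $\beta(q)=T\pr q$. Each other unreleased $t'[q]$ with $q\le M$ has not yet communicated with $t'[p']$. Two $\kw{go}$ moves and the selection of a suitable $l_\theta$ set $\beta(q)=T\pr q$. Now $T$ fits $\beta$, and we play $\kw{stop}_T$.

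\head{The universal session for $\D_{\rm safe}$}
A \emph{command} for a role $p\le M$ is either $\kw{stop}_T$, where $T\in\TT$ and $p$ does not occur in $T$, or a prefix $\pi$ addressed to another role $q\le M$. The prefix is an output or input with payload in $\TT$, a selection of one label of $\TT$, or a branching on all labels of $\TT$. Role $p$ repeatedly receives a command from the controller $M+1$. On $\kw{stop}_T$ it becomes $T$. On $\pi$ it performs $\pi$ and reports back, stating the label exchanged, if any.

The controller's type is a finite automaton. Its state is the set of released roles together with a set $\K$ of typings of these roles in $\TT$. Initially $\K$ contains only the empty typing. The controller picks an unreleased role $p$ and an enabled command for it. It announces this pick to a role $M+2$ that accepts every announcement, and then sends the command to $p$.
\begin{itemize}
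\item A prefix $\pi$ is enabled if its addressee $q$ is released and, for all $\kappa\in\K$, the prefix agrees with $\kappa(q)$ whenever they meet. The controller waits for the report. It keeps those $\kappa$ that can perform the reported communication, advances them, and closes the result under reduction.
\item $\kw{stop}_T$ is enabled if types that meet agree in all reducts of $\kappa,p:T$, for all $\kappa\in\K$. These reducts form the new $\K$.
\end{itemize}
The actual typing of the released roles always lies in $\K$, or in its update while a report is pending. Hence $V\in\D_{\rm safe}$.

Now choose one typing from the set $\K$ of each copy that represents $t$. These sets are nonempty, as they contain the actual typings. Together with the current types of the private endpoints of $t$, every such choice forms a reduct of the initial tuple of $t$. This follows by induction on the play, because each update above corresponds to reductions of $t$. In such a reduct, types that meet agree. So the commands needed for (a) and (b) are enabled. Announcements, commands and reports are all neutral moves. \qed

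\subsection{Proof for Lemma~\ref{lem:obs}}\label{app:obs}
In this proof, $\bb$ observes only $\alpha$ and $\delta$.

\head{Displaying a number}
Consider the abstract reduction system
\[D_n\to L_n,\qquad L_2\to L_0,\qquad L_n\to L_{n-2}\ \text{ and }\ L_n\to L_{n-3}\quad(n\ge3),\]
in which each $D_n$ has the barb $\delta$, the states $L_1$ and $L_2$ have the barb $\alpha$, and there are no other barbs. The reducts of $L_n$ are $L_n$ and the $L_j$ with $j\le n-2$.

The $L_n$ are pairwise inequivalent. Otherwise take the least $n$ with $L_n\bb L_m$ for some $m<n$. Only $L_0$ cannot reach $\alpha$, so $m\ge1$. By minimality, $L_m$ must answer $L_n\to L_{n-2}$ by reaching $L_{n-2}$ itself, which forces $m=n-2$. It must then also reach $L_{n-3}=L_{m-1}$, which is impossible.

If $D_n\bb D_m$, then $L_n$ and $L_m$ are reducts of each other, so $n=m$.

\head{Programs}
A procedure is a server $\mu X.g?(\tilde x).(X\mid\mathit{body})$ on a restricted name, and is called by $g!\an{\tilde v}$. A stack of values of type $U$ is a name $r$ of sort $S$. Using one restricted name $\mathit{ret}_U$, its operations are
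\[\text{push }v:\ \ (\nu r')(r'.\mathit{ret}_U!\an{v,r}\mid K),\qquad\text{pop}:\ \ \overline r.\mathit{ret}_U?(v,r').K,\]
where $K$ continues with the stack $r'$. A cell is used once, so $v$ may be an endpoint. No recursive payload type and no matching is needed.

With boolean stacks, such programs simulate any Turing machine. With two stacks for each type in $F$, they store any number of handles and fetch them by position. Their reductions are deterministic and use only their own restricted names. An internal choice is a race between several senders for one receiver.

There is thus a program $\kw{Show}(n)$ that follows the abstract system from $D_n$. It implements $D_n$ by $\overline\delta\mid\delta.K$, the state $L_2$ by $\overline\alpha\mid\alpha.\nil$, the state $L_1$ by $\overline\alpha$, and $L_n$ for $n\ge3$ by a race. Each state of this program is barbed bisimilar to the abstract state it is executing.

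\head{The observer}
Fix a computable list of the $F$-moves in which each occurs infinitely often, and a computable injective numbering $\#$ of binary words. Assign a move $\ell_w$ to each word $w$ as follows. If $w=w'0^k1$, where $w'$ is empty or ends in 1, then $\ell_w$ is the $k$th move of the list, provided that this move is allowed by the interface reached through the moves of the shorter prefixes. In all other cases $\ell_w$ is the empty step. Call $w$ \emph{idle} if it does not end in 1.

The observer stores the handles of $I$ and starts at the empty word. At $w$ it computes $\ell_w$, fetches the handles involved, and runs
\begin{align*}
(\nu c\,d)\big(\,&c!\an{\kw{quit}}\ \mid\ \kw{Test}_{\ell_w}[\,c!\an0\mid c!\an1\mid d!\an{\tilde r}\,]\\
&\mid\ c?(i).\,\kw{if}\ i=\kw{quit}\ \kw{then}\ \kw{Show}(\#w)\ \kw{else}\ d?(\tilde r).\kw{Next}(wi)\,\big).
\end{align*}
The three values on $c$ are coded by booleans. The list $\tilde r$ contains the new handles and the fetched endpoints that were not sent. The call $\kw{Next}(wi)$ stores them and proceeds to the word $wi$. Up to the choice of handles there are finitely many testers, so this is one finite, well-typed process. It never gives $\alpha$ or $\delta$ to the tested process.

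A run is in \emph{phase} $w$ from the initiation on $c$ that chose the last bit of $w$, or from the start if $w$ is empty, until the next initiation on $c$. In every phase the observer can quit without help from the process. In an idle phase it makes no offers, and can also proceed to either successor.

\head{Recovering the phase}
For a state $Z$, let
\[R(Z)=\{n: Z\Rightarrow Z'\bb D_n\text{ for some }Z'\}.\]
This set is invariant under $\bb$. If $Z$ is in phase $w$, then
\[\#w\in R(Z)\subseteq\{\#w':w\text{ is a prefix of }w'\}.\tag{$*$}\]
Membership follows by quitting. For the inclusion, let $Z\Rightarrow Z'\bb D_n$. Since $Z'\Downarrow\delta$, the state $Z'$ is in some phase $w'$ extending $w$, or has quit there and is still executing $D_{\#w'}$. In both cases it has a reduct bisimilar to $D_{\#w'}$. The only reduct of $D_n$ that can reach $\delta$ is $D_n$ itself, so $n=\#w'$.

The same argument shows that $R$ has at most one element after quitting. In an idle phase it has at least two. So if $Z$ is in an idle phase $w$ and $Z\bb Z'$ for a state $Z'$ of another run, then $Z'$ has not quit. By $(*)$, the two phases are prefixes of each other. Hence $Z'$ is also in phase $w$.

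\head{The bisimulation}
Relate $A$ to $B$ if $A^+[O_1]\bb B^+[O_2]$ for some states $O_1,O_2$ of the observer in the same idle phase $w$. Condition (4) says that the initial configurations are related.

Let $A\tr\ell A'$ be an $F$-move. Choose $j$ such that $\ell_{w0^j1}=\ell$, and put $w'=w0^j10$. By (T1), $A^+[O_1]$ reduces to a state $A'^+[O_1']$ in the idle phase $w'$. The other side reduces to a barbed bisimilar state, which is therefore in phase $w'$ too. On the way it has completed the tester for $\ell$, and all other testers were empty. By (T2), its state is $B'^+[O_2']$ with $B\Tr\ell B'$. So $A'$ and $B'$ are related, and the relation is contained in $\approx_F$. \qed

\end{document}
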